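\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\Prof}{\ensuremath{\mathcal{P}}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Unzip}{\textsc{Unzip}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\incompatible}{\texttt{incompatible}}
\newcommand{\first}{\mathtt{first}}
\newcommand{\edge}{\mathtt{edge}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{Simple and Fast Compatibility Testing for Rooted Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection of rooted phylogenetic trees is compatible if one tree on all of their species exhibits the groupings of each of them. Deng and Fern\'andez-Baca showed that compatibility can be decided, and such a tree built, in $O(M\log^2 M)$ time, where $M$ is the total size of the input trees and their degrees are arbitrary. Their algorithm uses a dynamic graph connectivity structure as a black box.

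We give a short proof of this theorem that takes nothing for granted beyond balanced search trees. Each input tree is replaced by a path through its leaves, the edges of these paths are deleted according to a single rule, and connected components are maintained by a greedy loop that rearranges one list of the species. The algorithm is deterministic and takes $O(M\log^2 n)$ time on $n\le M$ species.
\end{abstract}

\section{Introduction}

Evolutionary trees are usually inferred for one group of species at a time, since few data can be compared across distant groups. Supertree methods \cite{Baum,Ragan} combine such trees into a larger phylogeny, and the first thing to settle is whether the trees contradict one another. In the \emph{tree compatibility problem} we are given rooted trees $T_1,\dots,T_k$ whose leaves are labeled by species. We must find a tree on all the species that yields each $T_i$ when it is restricted to the species of $T_i$ and some of its edges are contracted, or report that there is none.

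Deng and Fern\'andez-Baca \cite{DF16} solved this problem in $O(M\log^2M)$ time, where $M$ counts the nodes and edges of the input trees, with no restriction on degrees. This paper gives a simpler and self-contained proof of their theorem.

\paragraph{Previous work.}
The \Build\ algorithm of Aho et al.\ \cite{Aho} (see also \cite{SempleSteel}) forms a graph from the rooted triples in the input and recurses on its connected components. Henzinger, King and Warnow \cite{HKW} accelerated it for binary trees by tracking the components under edge deletions. With the connectivity structure of Holm, de Lichtenberg and Thorup \cite{HDT}, their approach takes $O(M\log^2M)$ time. For nodes of high degree, however, an encoding by triples can have quadratic size.

Deng and Fern\'andez-Baca avoid this encoding by relating three graphs. They recurse on intersection graphs of certain valid sets of nodes, prove correctness by comparison with the triplet graph of \Build, and obtain the time bound by storing a display graph in the structure of \cite{HDT}. Their extension to trees with internal labels \cite{DF17} works with the display graph directly, and still relies on valid sets (there called positions) and on \cite{HDT}. A bound of the same form, for a related problem on ranked trees with internal labels, is stated in an earlier thesis of Cheng \cite{Cheng}.

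Tree compatibility also reduces to incomplete directed perfect phylogeny, for which the algorithm of Pe'er et al.\ \cite{Peer} again uses dynamic connectivity. Bernardini, Bonizzoni and Gawrychowski \cite{BBG} removed the black box from that algorithm. Their running time is linear in the size of the character matrix, which gives $O(nM)$ for trees on $n$ species.

\paragraph{Our contributions.}
We simplify both halves of the proof. For correctness we use one graph, whose vertices are the species and in which each input tree contributes a path. An input node deletes its edges once its cluster is the intersection of a component with the species set of its tree. This condition is just what the definition of compatibility demands of the output, so the proof takes two paragraphs and needs no triples, valid sets or intersection graphs. A graph on the species with one edge per node of a binary input tree goes back to \cite{HKW}. Our rule is a form of the semi-universality test of \cite{Peer,DF16}.

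For the running time we replace the black box by a seven-line procedure, analyzed in full. Its edge levels and size invariant are those of \cite{HDT}, in the nested-cluster form of Thorup \cite{Thorup} and Wulff-Nilsen \cite{WN}; the latter already does without a spanning forest. The idea of lowering edges until the size invariant blocks them is due to De Man et al.\ \cite{DeMan}. We observe that it suffices to do this greedily at the two ends of a deleted edge, and that the clusters can be kept as intervals of a single list. This removes the Euler tours of \cite{HDT}, the interleaved searches and local trees of \cite{WN}, and the additional invariant of \cite{DeMan}.

\paragraph{Contents.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:test} states the algorithm and shows that it is correct, and Section~\ref{sec:impl} bounds its running time. Section~\ref{sec:disc} explains how to obtain exactly the tree that \Build\ returns.

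\section{Preliminaries}\label{sec:prelims}

\paragraph{Phylogenetic trees.}
A \emph{phylogenetic tree} $T$ is a rooted tree in which no node has exactly one child and whose leaves are labeled bijectively by a set $L(T)$ of species. Every node counts as its own descendant. The \emph{cluster} $L(v)$ of a node $v$ is the set of species labeling the leaves that descend from $v$. A tree $T$ \emph{displays} a tree $T'$ with $L(T')\subseteq L(T)$ if every cluster of $T'$ equals $C\cap L(T')$ for some cluster $C$ of $T$. This is the usual cluster form of the condition in the introduction, and is the definition used in \cite{DF16}.

\paragraph{Profiles and compatibility.}
The input is a \emph{profile} $\Prof=\{T_1,\dots,T_k\}$ of phylogenetic trees, with $M$ nodes and edges in all. Let $X=\bigcup_i L(T_i)$ and $n=|X|$; we may assume $n\ge2$. A phylogenetic tree on $X$ \emph{displays} $\Prof$ if it displays every $T_i$, and $\Prof$ is \emph{compatible} if such a tree exists. Every phylogenetic tree on $X$ displays the star on $X$, and adding this star to $\Prof$ changes $M$ by only a constant factor. We therefore assume that $T_1$ is the star on $X$.

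\paragraph{Balanced trees.}
We work on a RAM with $\Theta(\log M)$-bit words. Besides ordinary balanced search trees, we use the following textbook fact.

\begin{observation}\label{obs:list}
A list of $n$ items, each carrying some of $O(\log n)$ possible flags, can be stored so that each of these operations takes $O(\log n)$ time: convert between an item and its position; set or clear a flag; find the nearest item with a given flag to the left or right of a position; move an interval to another place in the list.
\end{observation}

Indeed, keep the items in a balanced binary tree in which each node records the size of its subtree and, as a bit vector, the flags occurring there. The first three operations follow $O(1)$ paths of the tree, and the last consists of $O(1)$ splits and joins; see \cite[Chapter~4]{Tarjan} and \cite[Chapter~14]{CLRS}.

\section{Testing Compatibility}\label{sec:test}

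Draw each input tree in the plane, so that its leaves are ordered from left to right. We define a multigraph $G$ with vertex set $X$. For every two consecutive leaves of an input tree, $G$ has an edge between their species, \emph{owned} by the lowest common ancestor of the two leaves. Thus $G$ has $m\le M$ edges and no loops, and it is connected because of $T_1$. Every internal node owns at least one edge. Since the leaves below a node are consecutive, we have the following.

\begin{observation}\label{obs:path}
The edges owned by the descendants of a node $v$ form a path with vertex set $L(v)$.
\end{observation}

The algorithm deletes edges from $G$, and we identify components with their vertex sets. To \emph{open} an internal node is to delete the edges it owns. An internal node $v$ of $T_i$ is \emph{ready} if
\[
L(v)=K\cap L(T_i)\qquad\text{for some component $K$ of the current graph $G$.}
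\]
\Unzip\ (Algorithm~\ref{alg:unzip}) opens ready nodes, in any order, and records how the components split.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A profile $\Prof$.}
\KwOut{A tree that displays $\Prof$, or \incompatible.}
Construct $G$, and let $T$ be a single node, representing the component $X$\;
\While{some unopened node $v$ is ready\label{ln:while}}{
  \ForEach{edge $e$ owned by $v$}{
    Delete $e$ from $G$\;
    \If{this splits a component $K$ in two}{
      Give the node of $T$ representing $K$ two children, representing the two parts\;
    }
  }
}
\lIf{$G$ has no edges}{\Return $T$}
\Return \incompatible\;
\caption{\Unzip$(\Prof)$}\label{alg:unzip}
\end{algorithm}

For example, let $T_2=((a,b),c,d)$ and $T_3=((b,c),d)$. Once the roots are opened, the edges $ab$ and $bc$ remain. The node of $T_3$ with cluster $\{b,c\}$ is ready, since $a\notin L(T_3)$. The node of $T_2$ with cluster $\{a,b\}$ must wait until $c$ has left its component. Opening the first node and then the second gives $(((a,b),c),d)$.

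\begin{lemma}\label{lm:intact}
Until a node $v$ is opened, $L(v)$ lies within one component of $G$.
\end{lemma}

\begin{proof}
Let $v$ belong to $T_i$. The path of Observation~\ref{obs:path} is intact until the first time that a descendant $u$ of $v$ is opened. At that time $L(u)=K\cap L(T_i)$ for a component $K$, and $K$ contains the whole path. So $L(u)\supseteq L(v)$, which forces $u=v$.
\end{proof}

\begin{theorem}\label{thm:correct}
If $\Prof$ is compatible, then \Unzip\ returns a tree that displays $\Prof$. Otherwise it returns \incompatible.
\end{theorem}

\begin{proof}
Suppose that no edges remain at the end. Then $T$ is a phylogenetic tree on $X$ whose clusters are the sets that were components at some time. Every internal node $v$ of every $T_i$ was opened, and so was ready: $L(v)=K\cap L(T_i)$ for a cluster $K$ of $T$. The same holds trivially for leaves. Hence $T$ displays $\Prof$.

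Suppose instead that a component $K$ with $|K|\ge2$ remains, and assume for a contradiction that some tree $T^*$ displays $\Prof$. Let $w$ be the lowest node of $T^*$ with $K\subseteq L(w)$. As $K$ is connected, some remaining edge $ab$ in $K$ joins the clusters of two different children of $w$. Its owner $v$, a node of $T_i$ say, is unopened, so $L(v)\subseteq K$ by Lemma~\ref{lm:intact}. Choose a cluster $C$ of $T^*$ with $L(v)=C\cap L(T_i)$. Since $C$ contains $a$ and $b$, it contains $L(w)$, and hence $K$. Therefore
\[
L(v)\subseteq K\cap L(T_i)\subseteq C\cap L(T_i)=L(v).
\]
So $v$ is ready, and the loop could not have ended.
\end{proof}

\section{Implementation}\label{sec:impl}

To run \Unzip\ we must maintain the components of $G$ and find the ready nodes. We treat these tasks in turn.

\paragraph{Maintaining components.}
Let $h=\lceil\log_2 n\rceil$. Each edge has a \emph{level} in $\{0,\dots,h\}$, which starts at $h$ and never increases. Let $G_j$ be the graph on $X$ formed by the remaining edges of level at most $j$, so that $G_h=G$. For each $j\in\{0,\dots,h\}$ we store a partition of $X$ into \emph{$j$-blocks}. Between deletions the following holds for every $j$.
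\begin{quote}
$(\mathrm{I}_j)$\quad The $j$-blocks are the components of $G_j$, and each has at most $2^j$ species.
\end{quote}
At the start, $X$ is the only $h$-block and all other blocks are singletons.

To delete an edge $xy$, we remove it and then perform passes $j=1,\dots,h$ in this order. \emph{Pass $j$} consists of the calls \Grow$(x,j)$ and \Grow$(y,j)$; see Algorithm~\ref{alg:grow}.

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $A$ be the $(j-1)$-block containing $z$\;
\While{some edge $f$ of level $j$ has an end in $A$}{
  Let $B$ be the $(j-1)$-block containing the other end of $f$ (possibly $B=A$)\;
  \lIf{$|A\cup B|>2^{j-1}$}{\Return\label{ln:size}}
  Lower $f$ to level $j-1$, and merge $A$ and $B$ into one $(j-1)$-block, again called $A$\;
}
Let $P$ be the $j$-block containing $z$\;
\lIf{$A\ne P$}{split $P$ into the $j$-blocks $A$ and $P\setminus A$\label{ln:split}}
\caption{\Grow$(z,j)$}\label{alg:grow}
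\end{algorithm}

\begin{lemma}\label{lm:invariant}
After pass $j$, conditions $(\mathrm{I}_0),\dots,(\mathrm{I}_j)$ hold.
\end{lemma}

\begin{proof}
Removing $xy$ does not affect $(\mathrm{I}_0)$, as the $0$-blocks are singletons. Assume that $(\mathrm{I}_0),\dots,(\mathrm{I}_{j-1})$ hold when pass $j$ begins. They continue to hold: lowering $f$ changes only $G_{j-1}$, the merge records this change, and Line~\ref{ln:size} enforces the size bound.

No pass so far, including this one, changes $G_j$, and the earlier passes did not touch the $j$-blocks. So when pass $j$ begins, the $j$-blocks are the components of $G_j$ with at most one exception: the removal of $xy$ may have cut a block into two components, one containing $x$ and the other $y$.

When a call reaches Line~\ref{ln:split}, the set $A$ is a component of $G_{j-1}$ that meets no edge of level $j$, so it is a component of $G_j$. Hence the only split that can occur is that of the exceptional block into its two components. If there is such a block, this split does occur. Indeed, the block has at most $2^j$ species, so one of its two components, $S$, has at most $2^{j-1}$. In the call with $z\in S$ we always have $A\cup B\subseteq S$, so that call reaches Line~\ref{ln:split}, with $A=S$. Thus $(\mathrm{I}_j)$ holds after the pass.
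\end{proof}

\begin{lemma}\label{lm:conn}
Any sequence of edge deletions in $G$ can be processed in $O(m\log^2 n)$ total time. Each split of a component is detected by the deletion that causes it, and the smaller part can then be listed in $O(\log n)$ time per species.
\end{lemma}

\begin{proof}
The blocks are nested at all times, because a merge joins two $(j-1)$-blocks of the same $j$-block and a split detaches a whole $(j-1)$-block. We keep the species in the list of Observation~\ref{obs:list}, ordered so that every block is an interval. For each $j$, a species has a doubly linked list of its incident edges of level $j$. It carries the flag $\edge_j$ if that list is nonempty, and the flag $\first_j$ if it is the first species of its $j$-block. Since $n\le m+1$, setting all this up takes $O(m\log^2 n)$ time.

Two searches for $\first_j$ give the endpoints, and so the size, of the $j$-block of any species. One search for $\edge_j$ finds an edge of level $j$ with an end in $A$, if there is one. Removing or lowering an edge changes only the edge lists and flags of its two ends. Blocks are updated as follows.
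\begin{itemize}
\item To merge two distinct $(j-1)$-blocks, move the later one to just after the earlier one, and clear its $\first_{j-1}$ flag.
\item To split $P$, move $A$ to the end of $P$, unless $A$ is a prefix of $P$. Then set $\first_j$ on the first species of whichever of $A$ and $P\setminus A$ comes second.
\end{itemize}
Each move takes a $(j-1)$-block that is not first in its $j$-block and places it directly after another $(j-1)$-block of the same $j$-block. So all other blocks remain intervals and keep their first species. Hence each line of \Grow\ takes $O(\log n)$ time.

There are at most $2hm$ calls to \Grow. Every iteration of its loop either ends the call or lowers an edge, and each edge is lowered at most $h$ times. The total time is thus $O(hm\log n)$. Finally, by Lemma~\ref{lm:invariant}, a component splits exactly when an $h$-block does, and the two parts are then known intervals of the list.
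\end{proof}

\paragraph{Finding ready nodes.}
Here we scan the smaller part of each split, a technique of Even and Shiloach \cite{EvenShiloach} that is also used in \cite{DF16}. A \emph{trace} in $T_i$ is a nonempty set $K\cap L(T_i)$, where $K$ is a component. An internal node of $T_i$ is ready precisely when its cluster is a trace in $T_i$.

\begin{lemma}\label{lm:ready}
Given the splits reported by Lemma~\ref{lm:conn}, a queue that holds the unopened ready nodes at each execution of Line~\ref{ln:while} of \Unzip\ can be maintained in $O(M\log^2 n)$ total time.
\end{lemma}

\begin{proof}
Number the leaves of each $T_i$ from left to right. Its clusters become intervals, and we store those of its internal nodes in a sorted table. Keep each trace as a balanced search tree of leaf numbers, together with its size, and let each leaf point to its trace. A trace with minimum $p$ and maximum $q$ is the cluster of an internal node exactly when its size is $q-p+1$ and $[p,q]$ is in the table. To \emph{test} a trace is to check this, in $O(\log n)$ time, and to enqueue the node found unless it has been enqueued before.

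We begin by building and testing the traces $L(T_1),\dots,L(T_k)$, which takes $O(M\log n)$ time, tables included. When a component splits, we go through the input leaves labeled by species of the smaller part, and move each from its trace to a new one, using one new trace for each input tree encountered. We then test every trace that was created or changed. So every node is enqueued when it first becomes ready. By Lemma~\ref{lm:intact} it stays ready until it is dequeued and opened, since components only shrink.

A species lies in the smaller part at most $\log_2 n$ times. Hence there are $O(M\log n)$ moves and tests, each taking $O(\log n)$ time.
\end{proof}

The traces in the star $T_1$ are the components themselves, so each can carry a pointer to the node of $T$ that represents it. Updating $T$ then takes constant time per split. Together with Theorem~\ref{thm:correct} and Lemmas~\ref{lm:conn} and~\ref{lm:ready}, this proves the main theorem.

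\begin{theorem}\label{thm:main}
For a profile $\Prof$ of rooted phylogenetic trees of arbitrary degrees, \Unzip\ deterministically finds a tree that displays $\Prof$, or determines that $\Prof$ is incompatible, in $O(M\log^2 n)$ time, and hence in $O(M\log^2 M)$ time.
\end{theorem}

\section{Discussion}\label{sec:disc}

\Unzip\ returns a binary tree. One may prefer the tree of \Build, which is also the output of the algorithm of \cite{DF16}, and it is available at no extra cost. The \emph{triplet graph} on a set $K\subseteq X$ joins $a,b\in K$ if some $T_i$ has a cluster that contains $a$ and $b$ but not all of $K\cap L(T_i)$. \Build\ starts from $X$ and recursively divides each set into the components of its triplet graph. Run \Unzip\ in rounds, each of which opens the nodes that are in the queue when it begins.

\begin{observation}
A round divides each component $K$ of $G$ into the components of the triplet graph on $K$.
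\end{observation}

\begin{proof}
If an edge $ab$ in $K$ survives the round, then its owner $v$, a node of $T_i$, was unopened and not ready when the round began. By Lemma~\ref{lm:intact}, $L(v)\subsetneq K\cap L(T_i)$, so $ab$ is an edge of the triplet graph. Conversely, let a node $v$ of $T_i$ have a cluster that contains $a,b\in K$ and omits some $c\in K\cap L(T_i)$. Up to the start of the round, $a$ and $c$ have always shared a component, so $v$ has never been ready. It is therefore unopened after the round, and $a$ and $b$ are still connected by Lemma~\ref{lm:intact}.
\end{proof}

Suppressing the nodes of $T$ that are created and split in the same round thus leaves the tree of \Build.

We have aimed for a short proof and have not tried to lower the polylogarithmic factor; more elaborate connectivity structures save a factor of $\log\log n$ per deletion \cite{WN}. The two logarithms in Lemma~\ref{lm:conn} come from the number of levels and from the cost of a list operation. It would be interesting to know whether an equally simple algorithm can remove one of them.

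\end{document}
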